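\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\F{{\mathcal F}}
\def\cee{{\mathbb C}}
\def\real{{\mathbb R}}
\def\zed{{\mathbb Z}}
\def\eps{{\varepsilon}}
\def\ba{{\boldsymbol a}}
\def\baa{{\boldsymbol\alpha}}
\def\bb{{\boldsymbol\beta}}
\def\one{{\boldsymbol 1}}
\def\Vol{\operatorname{Vol}}
\def\dv{\operatorname{div}}
\def\ord{\operatorname{ord}}

\begin{document}

\title[Frobenius number and the covering radius]{Frobenius number and the covering radius of a lattice: the optimal order of growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be the Frobenius number of an $N$-tuple $\ba$ of relatively prime integers $1<a_1<\dots<a_N$, and let $R_{\ba}$ be the Euclidean covering radius of its null-lattice. Fukshansky and Robins bounded $\F$ by $R_{\ba}$ times a factor which can be as large as $(N-1)^{3/2}\|\ba\|$. We prove that $\F+\sum a_i\le\sqrt{2\pi\log N}\,\|\ba\|R_{\ba}$, where $\log N$ may even be replaced by an entropy of $\ba$. The order $\sqrt{\log N}$ is optimal, and the constant $\sqrt{2\pi}=2.506\dots$ cannot be lowered to $1.58$. We also determine the best factor for every prescribed direction of $\ba$, up to a multiplicative constant $6$.
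\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and let $\ba=(a_1,\dots,a_N)$, where $2\le a_1<\dots<a_N$ are relatively prime integers. The {\it Frobenius number} $\F=\F(\ba)$ is the largest integer which is not a combination of $a_1,\dots,a_N$ with non-negative integer coefficients. It equals $a_1a_2-a_1-a_2$ when $N=2$, while for larger $N$ one looks for estimates. Some of these involve only $N$ and the sizes of a few of the $a_i$, such as the bound of Erd\H{o}s and Graham \cite{erdos} and the recent sharp bound of Chen, Hu, Mao and Zhang \cite{chen}. Others, starting from the work of Kannan \cite{kannan}, take the arithmetic of $\ba$ into account by means of a lattice. This paper is about bounds of the second kind.

Write $V_{\ba}$ for the hyperplane in $\real^N$ orthogonal to $\ba$, and $\Lambda_{\ba}=V_{\ba}\cap\zed^N$ for the null-lattice of $\ba$. Its {\it covering radius} $R_{\ba}$ is the largest Euclidean distance from a point of $V_{\ba}$ to $\Lambda_{\ba}$. The main theorem of Fukshansky and Robins \cite{fr} states that for $N\ge3$
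\begin{equation}
\label{fr}
\F\le\left[\frac{(N-1)R_{\ba}}{\|\ba\|}\sum_{i=1}^Na_i\sqrt{\|\ba\|^2-a_i^2}+1\right].
\end{equation}
It is proved by inscribing a ball in a simplex; see also Aliev and Henk \cite{ah}. The exact value of the inradius removes the factor $N-1$ (see section~4) and gives
\begin{equation}
\label{inr}
\F+\sum_{i=1}^Na_i\le\frac{R_{\ba}}{\|\ba\|}\sum_{i=1}^Na_i\sqrt{\|\ba\|^2-a_i^2}\le\sqrt{N-1}\,\|\ba\|R_{\ba}.
\end{equation}
Recent results on general convex bodies do better for large $N$. For instance, the comparison of a body with its difference body by Lian, Wang and Xue \cite[Proposition 1.2]{lwx} implies
\begin{equation}
\label{lwx}
\F+\sum_{i=1}^Na_i\le\big([\log_2(N-1)]+5\big)\|\ba\|R_{\ba}.
\end{equation}

Our aim is to find the true size of the factor in front of $R_{\ba}$. For $\baa\in\real_{>0}^N$ put
$$H(\baa)=\sum_{i=1}^N\alpha_i^2\log\frac{\|\baa\|^2}{\alpha_i^2},$$
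where $\log$ is the natural logarithm. This is $\|\baa\|^2$ times the entropy of the probability vector $(\alpha_i^2/\|\baa\|^2)_i$, so $H(\baa)\le\|\baa\|^2\log N$. Our main result is as follows.

\begin{thm}\label{main}
For every $N\ge2$ and every $N$-tuple $\ba$ as above,
\begin{equation}
\label{bound}
\F+\sum_{i=1}^Na_i\le R_{\ba}\sqrt{2\pi H(\ba)}\le\sqrt{2\pi\log N}\,\|\ba\|R_{\ba}.
\end{equation}
\end{thm}

Only the numerical constant in (\ref{bound}) can be improved, and by a factor less than $1.6$.

\begin{thm}\label{constant}
Let $\kappa$ be the least constant such that $\F+\sum a_i\le\kappa R_{\ba}\sqrt{H(\ba)}$ for all $N$ and $\ba$. Let $C_N$ be the supremum of $\F(\ba)/(\|\ba\|R_{\ba})$ over all $N$-tuples. Then
$$\lim_{N\to\infty}\frac{C_N}{\sqrt{\log N}}=\kappa,\qquad 1.58<\sqrt{\frac{\sqrt3}{\log2}}\le\kappa\le\sqrt{2\pi}<2.51.$$
\end{thm}

We do not determine the exact value of $\kappa$. We do obtain the right order of magnitude in every direction, however unbalanced the $a_i$ may be.

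\begin{thm}\label{direction}
Put $\Phi(\ba)=\big(\sum_{i=1}^Na_i^2\log_2(N+1-i)\big)^{1/2}$. Then
\begin{equation}
\label{dirbound}
\F+\sum_{i=1}^Na_i\le6\,\Phi(\ba)R_{\ba}.
\end{equation}
Conversely, for every unit vector $\baa$ with $0<\alpha_1\le\dots\le\alpha_N$ there is a sequence of $N$-tuples $\ba$ along which $\ba/\|\ba\|\to\baa$ and $\liminf\F(\ba)/(\Phi(\ba)R_{\ba})\ge1$.
\end{thm}

Here is the idea of the proof of Theorem \ref{main}. The left side of (\ref{bound}) is the covering radius of a simplex. Instead of inscribing a ball, we compare all projections of this simplex with the corresponding projections of $\Lambda_{\ba}$. The former are large by the reverse Brascamp--Lieb inequality, and the latter have small determinants in terms of $R_{\ba}$. A covering criterion turns this into the bound $\sqrt{2\pi(\log N+e^2)}\,\|\ba\|R_{\ba}$. Finally, a lattice violating (\ref{bound}) could be iterated along a tree to violate this bound for large $N$.

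The covering criterion, Theorem \ref{crit}, is a weighted variant of Theorem 1.2 of Wang and Xue \cite{wx}, which is the closest earlier result. They adapt a method from the proof of Fujita's conjecture \cite{openai} to covering problems, and they also report related work of Song and Zhang. Using their theorem in our argument would already give the order $\sqrt{\log N}$, with the constant $e\sqrt{2\pi}$. Our lower bounds start from the binary tree construction of Kunisky \cite{kunisky} and of \cite{lwx}.

The same method improves Corollary 1.2 of \cite{fr}, by a factor of order $N^2$ when the $a_i$ are comparable. Let $\lambda_1\le\dots\le\lambda_{N-1}$ be the successive minima of $\Lambda_{\ba}$, and let $\omega_{N-1}$ be the volume of the unit ball in $\real^{N-1}$.

\begin{cor}\label{esm}
With this notation,
$$\F+\sum_{i=1}^Na_i\le\sqrt{e(N-1)}\,\lambda_{N-1}\|\ba\|\le2\sqrt{e(N-1)}\,\frac{\lambda_{N-1}}{\lambda_1}\,\|\ba\|\left(\frac{\|\ba\|}{\omega_{N-1}}\right)^{\frac1{N-1}}.$$
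\end{cor}

Section~2 derives Theorem \ref{main} from the covering criterion, which is proved in section~3. Section~4 contains the proofs of (\ref{dirbound}) and Corollary \ref{esm}, and a comparison of the bounds. In section~5 we construct the lattices which complete the proofs of Theorems \ref{constant} and \ref{direction}.

\section{Proof of Theorem \ref{main}}

It is convenient to allow real data. Let $\baa\in\real_{>0}^N$, put $n=N-1$, and let $L$ be a lattice of full rank in $V_{\baa}=\baa^\perp$, with covering radius $R(L)$. Call $y\in\real^N$ {\it infeasible} if $y+L$ does not meet $\real^N_{\ge0}$, and define
$$\mu_{\baa}(L)=\sup\{\baa\cdot y: y\text{ is infeasible}\},\qquad\rho(\baa)=\sup_L\frac{\mu_{\baa}(L)}{R(L)}.$$
For $N=1$ we have $L=\{0\}$ and $\mu_{\baa}(L)=R(L)=0$, and we set $\rho(\baa)=0$. The function $\rho$ is symmetric and homogeneous of degree one. The number $\mu_{\baa}(L)$ is the covering radius with respect to $L$ of the simplex
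$$\Delta_{\baa}=\{x\in\real_{\ge0}^N:\baa\cdot x=1\},$$
translated into $V_{\baa}$. Indeed, if $\baa\cdot y=t>0$, then $y$ is infeasible exactly when $t\Delta_{\baa}-y$ misses $L$.

A point $y$ is infeasible for $\Lambda_{\ba}$ if and only if its coordinatewise integer part $[y]$ is, that is, if and only if the integer $\ba\cdot[y]$ has no non-negative representation. This gives Kannan's identity \cite{kannan} in the form
\begin{equation}
\label{kannan}
\F+\sum_{i=1}^Na_i=\mu_{\ba}(\Lambda_{\ba})\le\rho(\ba)R_{\ba}.
\end{equation}
Our goal is therefore the inequality $\rho(\baa)^2\le2\pi H(\baa)$. We use the following criterion.

\begin{thm}\label{crit}
Let $K\subset\real^n$ be a convex body and let $b_1,\dots,b_n>0$. Suppose that
$$d!\,b_1\cdots b_d\Vol_d(\phi K)\ge e$$
for every $1\le d\le n$ and every linear map $\phi:\real^n\to\real^d$ with $\phi\zed^n=\zed^d$. Then every translate of $(b_1+\dots+b_n)K$ contains a point of $\zed^n$.
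\end{thm}

Write $P_W$ for the orthogonal projection onto a subspace $W$. The next lemma is a standard kind of application of Barthe's inequality; compare \cite{barthe,ivanov}.

\begin{lem}\label{proj}
If $\|\baa\|=1$ and $W\subset V_{\baa}$ has dimension $d\ge1$, then
$$d!\Vol_d(P_W\Delta_{\baa})\ge(d+1)^{(d+1)/2}\ge\prod_{k=1}^d\sqrt{ek}.$$
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto $W\oplus\real\baa$. Put $c_i=\|Pe_i\|^2>0$ and $u_i=Pe_i/\sqrt{c_i}$, where $e_1,\dots,e_N$ is the standard basis. Then $\sum c_iu_i\otimes u_i$ is the identity of $W\oplus\real\baa$, and $\sum c_i=d+1$. In this situation the reverse Brascamp--Lieb inequality \cite{barthe} states that non-negative integrable functions with
$$f\Big(\sum c_i\theta_iu_i\Big)\ge\prod f_i(\theta_i)^{c_i}\quad\text{for all }\theta\in\real^N$$
satisfy $\int f\ge\prod(\int f_i)^{c_i}$. Take $f(x)=e^{-\baa\cdot x}$ on the cone $P\real^N_{\ge0}$ and $f_i(\theta)=e^{-\alpha_i\theta/\sqrt{c_i}}$ on $[0,\infty)$, all extended by zero. The hypothesis holds since $\baa\cdot u_i=\alpha_i/\sqrt{c_i}$. The section of the cone at height $\baa\cdot x=t$ is a translate of $tP_W\Delta_{\baa}$, so
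$$d!\Vol_d(P_W\Delta_{\baa})=\int f\ge\prod_{i=1}^N\left(\frac{c_i}{\alpha_i^2}\right)^{c_i/2}\ge(d+1)^{(d+1)/2}.$$
The last step is Jensen's inequality, using $\sum\alpha_i^2=1$. Finally,
$$\frac{(d+1)^{d+1}}{d!}=\prod_{k=1}^d\Big(1+\frac1k\Big)^{k+1}\ge e^d.\qedhere$$
\end{proof}

Suppose now that $s_1,\dots,s_n>0$ satisfy
\begin{equation}
\label{dets}
\det(P_WL)\le s_1\cdots s_d\quad\text{whenever $W\subset V_{\baa}$, $\dim W=d$ and $P_WL$ is a lattice.}
\end{equation}
Identify $L$ with $\zed^n$, and let $K$ be a translate of $\Delta_{\baa}$ in $V_{\baa}$. For $\phi$ as in Theorem \ref{crit} and $W=(\ker\phi)^\perp$ we have $\Vol_d(\phi K)=\Vol_d(P_WK)/\det(P_WL)$. If $\|\baa\|=1$, then by Lemma \ref{proj} the theorem applies with $b_1=\sqrt e\,s_1$ and $b_k=s_k/\sqrt{ek}$ for $k\ge2$. By homogeneity, for any $\baa$,
\begin{equation}
\label{profile}
\mu_{\baa}(L)\le\frac{\|\baa\|}{\sqrt e}\left(es_1+\sum_{k=2}^n\frac{s_k}{\sqrt k}\right).
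\end{equation}
The covering radius supplies such numbers $s_k$; see \cite{dadush} for related estimates.

\begin{lem}\label{voronoi}
There are $s_1,\dots,s_n>0$ satisfying (\ref{dets}) with $\sum s_k^2\le2\pi e\,R(L)^2$.
\end{lem}

\begin{proof}
Let $X$ be uniformly distributed on the Voronoi cell of $L$, and let $\sigma_1^2\ge\dots\ge\sigma_n^2$ be the eigenvalues of its covariance matrix. Their sum is the mean of $\|X\|^2$, hence at most $R(L)^2$. Since $X$ is uniform modulo $L$, the vector $P_WX$ is uniform modulo $P_WL$. Its density is thus at most $1/\det(P_WL)$, and its differential entropy is at least $\log\det(P_WL)$.

On the other hand, the covariance matrix of $P_WX$ has determinant at most $\sigma_1^2\cdots\sigma_d^2$, by interlacing. The Gaussian law has the largest entropy for a given covariance, so the entropy of $P_WX$ is at most $\sum_{k\le d}\log(\sqrt{2\pi e}\,\sigma_k)$. Take $s_k=\sqrt{2\pi e}\,\sigma_k$.
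\end{proof}

Let $C_N^*$ be the supremum of $\rho(\baa)$ over unit vectors $\baa\in\real^N_{>0}$. Combining (\ref{profile}) with Lemma \ref{voronoi} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}
\label{rough}
C_N^*\le\sqrt{2\pi(e^2+\log N)}.
\end{equation}
To remove the term $e^2$ and bring in the entropy, we build large lattices from small ones.

\begin{lem}\label{compose}
Partition the coordinates of $\baa$ into blocks $\baa^1,\dots,\baa^m$, and let $\bb=(\|\baa^1\|,\dots,\|\baa^m\|)$. Then
$$\rho(\baa)^2\ge\rho(\bb)^2+\sum_{j=1}^m\rho(\baa^j)^2.$$
\end{lem}

\begin{proof}
Regard each $\baa^j$ as a vector in $\real^N$ supported on its block. The map $\iota(x)=\sum x_j\baa^j/\beta_j$ is an isometry of $\real^m$ into $\real^N$, and $\baa\cdot\iota(x)=\bb\cdot x$. Take a lattice $L_0\subset V_{\bb}$ and, within each block, a lattice $L_j\subset V_{\baa^j}$. The orthogonal sum $L=\iota L_0\oplus L_1\oplus\dots\oplus L_m$ has full rank in $V_{\baa}$, and $R(L)^2=\sum_{j\ge0}R(L_j)^2$.

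Let $y_j$ be infeasible for $L_j$, $0\le j\le m$. We claim that $y=\iota y_0+\sum_{j\ge1}y_j$ is infeasible for $L$. Given $v_j\in L_j$, some coordinate $t=(y_0+v_0)_j$ is negative. The $j$-th block of $y+\iota v_0+\sum_{i\ge1}v_i$ is $y_j+v_j+t\baa^j/\beta_j$. It has a negative coordinate, because $y_j+v_j$ has one. This proves the claim, and so
$$\mu_{\baa}(L)\ge\mu_{\bb}(L_0)+\sum_{j\ge1}\mu_{\baa^j}(L_j).$$
Now rescale each non-zero $L_j$ so that $R(L_j)$ equals its ratio $r_j=\mu(L_j)/R(L_j)$, which is invariant under scaling. Then $\mu_{\baa}(L)/R(L)\ge(\sum r_j^2)^{1/2}$. Taking suprema finishes the proof.
\end{proof}

Let $\kappa^*$ be the supremum of $\rho(\baa)/\sqrt{H(\baa)}$ over all $N\ge2$ and $\baa\in\real_{>0}^N$. The splitting rule in the next proof is that of Tunstall codes.

\begin{lem}\label{amplify}
We have $C_N^*\le\kappa^*\sqrt{\log N}$ and $\lim_{N\to\infty}C_N^*/\sqrt{\log N}=\kappa^*$.
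\end{lem}

\begin{proof}
The first statement follows from $H(\baa)\le\|\baa\|^2\log N$. For the second, fix a unit vector $\bb\in\real_{>0}^m$, $m\ge2$, with smallest coordinate $\delta$. Start from $\baa=(1)$, and repeatedly replace a largest coordinate $x$ by the block $x\bb$. Each step keeps $\|\baa\|=1$ and increases $H(\baa)$ by exactly $x^2H(\bb)$. By Lemma \ref{compose}, it increases $\rho(\baa)^2$ by at least $x^2\rho(\bb)^2$.

By induction, the smallest coordinate of $\baa$ is always at least $\delta$ times the largest. So when $\baa$ has $N$ coordinates, all $\alpha_i^2$ are at most $1/(\delta^2N)$, and $H(\baa)\ge\log(\delta^2N)$. Therefore
$$(C_N^*)^2\ge\frac{\rho(\bb)^2}{H(\bb)}\log(\delta^2N)$$
whenever $N\equiv1\pmod{m-1}$. Lemma \ref{compose} also shows, by splitting one coordinate in two, that $C_N^*$ is non-decreasing. Hence $\liminf C_N^*/\sqrt{\log N}\ge\rho(\bb)/\sqrt{H(\bb)}$ for every $\bb$.
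\end{proof}

Lemma \ref{amplify} and (\ref{rough}) give $\kappa^*\le\sqrt{2\pi}$, that is,
\begin{equation}
\label{real}
\rho(\baa)^2\le2\pi H(\baa)\quad\text{for all }\baa.
\end{equation}
Together with (\ref{kannan}), this proves Theorem \ref{main}.

\smallskip
{\it Remark.} Suppose that $b_1\ge\dots\ge b_n$ satisfy the hypothesis of Theorem \ref{crit} with $1$ in place of $e$. Then \cite[Theorem 1.2]{wx} bounds the covering radius of $K$ by $b_1+\sum_d(b_1\cdots b_d)^{1/d}$, while Theorem \ref{crit} gives $(e-1)b_1+\sum_kb_k$. In the critical case $b_k=1/k$ of our argument, these differ asymptotically by the factor $e$.

\section{Proof of Theorem \ref{crit}}

We work on the torus $T=(\cee^*)^n$, with identity $\one=(1,\dots,1)$. The plan is to construct a divisor from Laurent polynomials with exponents in dilates of $K$, which has the point $\one$ as a log canonical center. An $L^2$ estimate then produces an integer point. We cut centers down step by step, as in \cite{as,kawamata}, using the basis type divisors of Fujita and Odaka \cite{fo}. Bases adapted to two valuations and the summation formula are used in a similar way in \cite{az,xz}.

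We first recall the terminology; see \cite[Chapter 9]{laz}. A {\it valuation} will mean $v=\lambda\ord_E$, where $\lambda>0$ and $E$ is a prime divisor on a smooth variety $Y$ with a proper birational morphism to $T$. Its {\it center} is the image of $E$ in $T$, and its log discrepancy is $A(v)=\lambda(1+\ord_EK_{Y/T})>0$. For a Laurent polynomial $f\ne0$ we have $v(f)\ge0$, with strict inequality exactly when $f$ vanishes on the center.

A {\it divisor} will mean $D=\sum c_i\dv f_i$ with $c_i\ge0$, and $v(D)=\sum c_iv(f_i)$. It is {\it lc} if $v(D)\le A(v)$ for all $v$, and then the centers of valuations with equality are its {\it lc centers}. It is {\it klt} (respectively, klt near $\one$) if $v(D)<A(v)$ for all $v$ (respectively, for all $v$ whose center contains $\one$). We use four standard facts, for divisors $D,D'$ with rational coefficients.

\begin{itemize}
\item[(a)] $D$ is klt if and only if $\prod|f_i|^{-2c_i}$ is locally integrable \cite[Section 9.3.D]{laz}.
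\item[(b)] If $D$ is lc, then every irreducible component of the intersection of two lc centers is an lc center \cite[Proposition 1.5]{kawamata}.
\item[(c)] If $f,g\ne0$ and $D+c\dv(f+g)$ is klt, then $D+(c-\lambda)\dv f+\lambda\dv g$ is klt near $\one$ for some $\lambda\in[0,c]$. Indeed, the multiplier ideal of $D$ together with $(f,g)^c$ is trivial. By the summation formula \cite{takagi,jm} it is the sum of the multiplier ideals of these divisors, so one of them is trivial at $\one$.
\item[(d)] If $D$ is lc and $D'\ne0$, then the largest $c$ for which $D+cD'$ is lc is the minimum of $(A(v)-v(D))/v(D')$ over all $v$ with $v(D')>0$. It is attained on a log resolution and is rational. When the coefficients are fixed and the polynomials vary in an algebraic family, this threshold takes finitely many values. Indeed, a log resolution of the family resolves all members over a dense open set of parameters with the same numerical data, and one concludes by Noetherian induction.
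\end{itemize}

For a finite set $B\subset\zed^n$, let $\langle B\rangle$ be the span of the monomials $z^u$, $u\in B$. Let $S_B(v)$ be the maximum of $\sum v(s_i)$ over all bases $s_1,\dots,s_{|B|}$ of $\langle B\rangle$. It is attained by any basis {\it adapted} to $v$, meaning that each subspace $\{s:v(s)\ge t\}$ is spanned by basis elements. Two flags in a vector space always admit a common adapted basis, so we can adapt a basis to two valuations at once. The space $\langle B\rangle$ is stable under translations of $T$. Hence $S_B(v)$, like $A(v)$, does not change when $v$ is translated.

A {\it system} is a formal sum $\Sigma=\sum c_jB_j$ with rational $c_j\ge0$, and $S_\Sigma=\sum c_jS_{B_j}$. Its {\it members} are the divisors $\sum c_j\dv f_j$, where $f_j$ is the product of the elements of a basis of $\langle B_j\rangle$. Call $\Sigma$ {\it admissible} if all its members are lc, or equivalently if $S_\Sigma(v)\le A(v)$ for all $v$. In that case a valuation with $S_\Sigma(v)=A(v)$ is called {\it tight}.

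\begin{lem}\label{torus}
Suppose that an admissible system $\Sigma$ has a tight valuation. Then among the centers of tight valuations which contain $\one$ there is a smallest one, $Z(\Sigma)$, and it is a subtorus.
\end{lem}

\begin{proof}
Given tight $v$ and $w$, choose a member $D$ whose bases are adapted to both. Their centers are lc centers of $D$. By (b), each component of their intersection is the center of a valuation $v'$ with $A(v')=v'(D)\le S_\Sigma(v')$. Such a valuation is tight.

Translates of tight valuations are tight, so some tight center contains $\one$. Let $Z$ be one of least dimension. By the previous paragraph, $Z$ lies in every tight center through $\one$. In particular $Z\subset g^{-1}Z$ for all $g\in Z$, and by irreducibility $Z=g^{-1}Z$. So $Z$ is a closed irreducible subgroup of $T$.
\end{proof}

\begin{lem}\label{replace}
Suppose that $\Sigma+\Sigma'+cB$ is admissible, and that $S_\Sigma(v)=A(v)$ for a valuation $v$ whose center $Z$ contains $\one$. Let $u\mapsto u'$ be a bijection from $B$ onto $B'\subset\zed^n$ such that $z^u=z^{u'}$ on $Z$. Then $\Sigma+\Sigma'+cB'$ is admissible.
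\end{lem}

\begin{proof}
We check the required inequality at a valuation $w$. After a translation we may assume that its center contains $\one$. Choose a member $D$ of $\Sigma+\Sigma'$ adapted to both $v$ and $w$, and a basis of $\langle B'\rangle$ adapted to $w$. Let $f'$ be the product of this basis, and $f$ the product of the corresponding basis of $\langle B\rangle$. We must show that $w(D)+cw(f')\le A(w)$.

We know that $D+c\dv f$ is lc, so we may assume $g=f-f'\ne0$. As $g$ vanishes on $Z$, we have $v(g)>0$. For rational $0<\eta<1$ the divisor $(1-\eta)(D+c\dv f)$ is klt. By (c), there is $\lambda\in[0,c]$ such that
$$(1-\eta)\big(D+(c-\lambda)\dv f'+\lambda\dv g\big)$$
is klt near $\one$. Evaluating at $v$ gives $(1-\eta)(A(v)+\lambda v(g))<A(v)$, so $\lambda\to0$ as $\eta\to0$. Evaluating at $w$ gives $(1-\eta)(w(D)+(c-\lambda)w(f'))<A(w)$. Let $\eta\to0$.
\end{proof}

We can now prove the theorem. By a limiting argument we may assume that the $b_k$ are rational.

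\smallskip
{\it Step 1: cutting down to a point.} Put $\Sigma_0=0$ and $Z_0=T$. Suppose that an admissible system $\Sigma_j$ has been constructed, and that $Z_j$, which is $Z(\Sigma_j)$ for $j\ge1$, has dimension $d=d_j>0$. Restriction of characters to $Z_j$ gives a surjection $\phi:\zed^n\to\zed^d$.

As $m\to\infty$, the number $M$ of points of $\phi(mK\cap\zed^n)$ is asymptotic to $m^d\Vol_d(\phi K)$. Indeed, if $K'$ is a convex body in the interior of $K$ and $m$ is large, then every integer point of $m\phi K'$ lifts to an integer point of $mK$. By the hypothesis of the theorem and the inequality $e^{1/d}>1+1/d$, we can fix $m=m_j$ so large that $M=M_j\ge2$ and
\begin{equation}
\label{level}
\frac d{d+1}\big(d!\,Mb_1\cdots b_d\big)^{1/d}-\frac{b_1+\dots+b_d}2\ge m.
\end{equation}
Choose a set $B_j\subset m_jK\cap\zed^n$ of $M_j$ points on which $\phi$ is injective. Distinct characters are linearly independent, so no non-zero element of $\langle B_j\rangle$ vanishes on all of $Z_j$.

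Some non-zero element of $\langle B_j\rangle$ vanishes at $\one$, because $M_j\ge2$. By (d), there is a largest $c_j\ge0$ such that $\Sigma_{j+1}=\Sigma_j+c_jB_j$ is admissible. It is rational, and $\Sigma_{j+1}$ has a tight valuation $w$ with $S_{B_j}(w)>0$. Translate $w$ so that its center contains $\one$. A non-zero element of $\langle B_j\rangle$ vanishes on this center, so the center does not contain $Z_j$. Valuations tight for $\Sigma_j$ remain tight for $\Sigma_{j+1}$. Lemma \ref{torus} therefore shows that $Z_{j+1}=Z(\Sigma_{j+1})$ is strictly contained in $Z_j$. After $r\le n$ steps we reach $Z_r=\{\one\}$.

\smallskip
{\it Step 2: the cost of the construction.} We claim that
\begin{equation}
\label{cost}
t:=\sum_{j=0}^{r-1}c_jM_jm_j\le b_1+\dots+b_n.
\end{equation}
The $Z_j$ are nested subtori, so we can choose the basis of $\zed^n$ in such a way that $Z_j=\{z:z_k=1\text{ for }k>d_j\}$ for all $j$. Let $B_j'$ be obtained from $B_j$ by setting the last $n-d_j$ coordinates equal to zero. Thus $B_0'=B_0$. Apply Lemma \ref{replace} with $\Sigma=\Sigma_j$ and $B=B_j$, successively for $j=r-1,\dots,1$. We conclude that $\sum c_jB_j'$ is admissible.

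Let $w$ be the monomial valuation at $\one$ which gives $z_k-1$ the weight $b_k$, so that $A(w)=\sum b_k$. Fix $j$, and write $d=d_j$, $M=M_j$ and $b=(b_1,\dots,b_d)$. Expand the elements of $\langle B_j'\rangle$ in powers of $z_1-1,\dots,z_d-1$. Order the exponents $\nu\in\zed_{\ge0}^d$ by the weight $b\cdot\nu$, breaking ties arbitrarily. Gaussian elimination gives a basis whose first exponents $\nu_1,\dots,\nu_M$ are distinct, and so $S_{B_j'}(w)\ge\sum b\cdot\nu_i$.

The cubes $\nu_i+[0,1]^d$ form a subset of $\real^d_{\ge0}$ of volume $M$. Among such subsets, the integral of $b\cdot x$ is least for the simplex $\{b\cdot x\le\tau\}$ with $\tau^d=d!\,Mb_1\cdots b_d$. Hence
$$\sum_{i=1}^M\Big(b\cdot\nu_i+\frac{b_1+\dots+b_d}2\Big)\ge\frac d{d+1}M\tau.$$
By (\ref{level}), $S_{B_j'}(w)\ge M_jm_j$. Admissibility of $\sum c_jB_j'$ at $w$ now gives (\ref{cost}).

\smallskip
{\it Step 3: an integer point.} Let $v=\ord_E$ be tight for $\Sigma_r$ with center $\{\one\}$, and let $D=\sum c_j\dv f_j$ be a member of $\Sigma_r$ adapted to $v$. Write $x=(\log|z_1|,\dots,\log|z_n|)$, and let $h_K$ be the support function of $K$. Since $B_j\subset m_jK$, we have $\sum c_j\log|f_j|\le th_K(x)+O(1)$ on $T$. Given $y\in\real^n$ and a rational $0<\eta<1$, put
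$$\Psi=y\cdot x+(1-\eta)\sum_jc_j\log|f_j|+\eta A(v)\log\|z-\one\|+\frac\eta2\sum_{k=1}^n\log\big(|z_k|^2+|z_k|^{-2}\big).$$
All terms are plurisubharmonic, and the last one is smooth and strictly plurisubharmonic. Moreover,
$$\Psi\le h_Q(x)+O(1),\quad\text{where}\quad Q=y+(1-\eta)tK+\eta(A(v)+1)[-1,1]^n.$$
By (a), $e^{-2\Psi}$ is locally integrable away from $\one$. It is not integrable near $\one$: the pull-back of $e^{\Psi}$ vanishes along $E$ to order at least $(1-\eta)v(D)+\eta A(v)=A(v)$, while the complex Jacobian vanishes to order $A(v)-1$.

Let $\chi$ be a smooth function with compact support in $T$, equal to $1$ near $\one$. Then $\bar\partial\chi$ has compact support and is square integrable against $e^{-2\Psi}$. The manifold $T$ is Stein, and the invariant form $\bigwedge dz_k/z_k$ trivializes its canonical bundle. For such a weight and such data, H\"ormander's $L^2$ existence theorem \cite[Chapter 5]{demailly} gives a function $g$ with
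$$\bar\partial g=\bar\partial\chi,\qquad\int_T|g|^2e^{-2\Psi}<\infty,$$
the integral being taken against Haar measure. Near $\one$ the function $g$ is holomorphic, so $g(\one)=0$. Thus $f=\chi-g$ is holomorphic on $T$, $f(\one)=1$, and $\int_T|f|^2e^{-2h_Q(x)}<\infty$.

Let $u\in\zed^n$ be an exponent occurring in the Laurent series of $f$. Parseval's identity on the compact tori $x=\text{const}$ gives $\int_{\real^n}e^{2(u\cdot x-h_Q(x))}dx<\infty$, which forces $u\in Q$. Letting $\eta\to0$, we see that $y+tK$ contains an integer point. Since $y$ is arbitrary, (\ref{cost}) completes the proof of Theorem \ref{crit}. \qed

\section{Corollaries}

We first derive (\ref{dirbound}) from (\ref{real}). Let $0<\alpha_1\le\dots\le\alpha_N$, put $s^2=\sum_{i<N}\alpha_i^2$, and let $\baa'=(\alpha_1,\dots,\alpha_{N-1},s)$. Let $G$ be the linear map which multiplies the last coordinate by $\alpha_N/s$. It preserves $\real_{\ge0}^N$ and satisfies $\baa'\cdot Gy=\baa\cdot y$, so $\mu_{\baa'}(GL)=\mu_{\baa}(L)$. For $x\in V_{\baa}$ we have $\alpha_N|x_N|\le s\|x\|$, whence $R(GL)\le\sqrt2R(L)$. Therefore
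$$\rho(\baa)^2\le2\rho(\baa')^2\le4\pi H(\baa').$$
By Jensen's inequality, $H(\baa')\le\sum\alpha_i'^2\log(1/q_i)$ for any $q_i>0$ with $\sum q_i\le1$. Take $q_i=1/(k(k+1))$, where $k=N+1-i$. Since $2k(k+1)\le k^{\log_212}$ for $k\ge2$, we get
$$H(\baa')\le\sum_{k=2}^N\alpha_{N+1-k}^2\log\big(2k(k+1)\big)\le\Phi(\baa)^2\log12.$$
As $4\pi\log12<36$, it follows that $\rho(\baa)\le6\Phi(\baa)$. By (\ref{kannan}) this proves (\ref{dirbound}).

Next we prove Corollary \ref{esm}. The lattice $\Lambda_{\ba}$ contains $n$ linearly independent vectors of length at most $\lambda_n$, and $d$ of their projections span any given $d$-dimensional $W$. By Hadamard's inequality, (\ref{dets}) holds with $s_k=\lambda_n$ for all $k$. Since $\sum_{k=2}^nk^{-1/2}\le2\sqrt n-2$, the bound (\ref{profile}) gives
$$\mu_{\ba}(\Lambda_{\ba})\le\frac{\lambda_n\|\ba\|}{\sqrt e}\big(e-2+2\sqrt n\big)\le\sqrt{en}\,\lambda_n\|\ba\|.$$
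The second inequality of the corollary is Minkowski's theorem $\omega_n\lambda_1^n\le2^n\det\Lambda_{\ba}$, together with $\det\Lambda_{\ba}=\|\ba\|$.

For completeness we justify the two bounds quoted in section~1. Every $u\in V_{\ba}$ satisfies $|u_i|\le r_i\|u\|$, where $r_i^2=1-a_i^2/\|\ba\|^2$. If $\ba\cdot y\ge R_{\ba}\sum a_ir_i$, choose $x\in y+V_{\ba}$ with all $x_i\ge R_{\ba}r_i$. A point of $y+\Lambda_{\ba}$ nearest to $x$ is then non-negative, and (\ref{inr}) follows. For (\ref{lwx}), note that $\Delta_{\ba}-\Delta_{\ba}=\{x\in V_{\ba}:\sum a_i|x_i|\le2\}$ contains the ball of radius $2/\|\ba\|$. By \cite[Proposition 1.2]{lwx}, passing from the difference body to the body multiplies the covering radius by at most $2[\log_2n]+10$.

The table shows the approximate coefficient of $\|\ba\|R_{\ba}$ in each bound when the $a_i$ are nearly equal. In this case (\ref{bound}) is better than (\ref{inr}) from $N=20$ on.

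\begin{center}
\begin{tabular}{|l|l|l|l|l|}\hline
$N$ & (\ref{fr}) & (\ref{inr}) & (\ref{lwx}) & (\ref{bound})\\ \hline\hline
$10$ & $27$ & $3$ & $8$ & $3.80$\\ \hline
$100$ & $985$ & $9.95$ & $11$ & $5.38$\\ \hline
$10000$ & $999850$ & $100$ & $18$ & $7.61$\\ \hline
\end{tabular}
\end{center}

\section{Extremal lattices}

We first show that nothing was lost by allowing real data. Approximation results of this type are due to Schinzel \cite{schinzel} and to Aliev and Gruber \cite{ag}; we include a short proof.

\begin{lem}\label{approx}
For every unit vector $\baa$ with $0<\alpha_1\le\dots\le\alpha_N$ there is a sequence of relatively prime $N$-tuples $2\le a_1<\dots<a_N$ along which $\ba/\|\ba\|\to\baa$ and
$$\liminf\frac{\F(\ba)}{\|\ba\|R_{\ba}}\ge\rho(\baa).$$
\end{lem}

\begin{proof}
Let $X$ be an $N\times n$ basis matrix of a lattice $L\subset V_{\baa}$. Suppose $X_m\to X$, and let $L_m$ and $\baa_m\to\baa$ be the corresponding lattices and unit normals. Then $R(L_m)\to R(L)$. A point $y$ infeasible for $L$ is infeasible for $L_m$ when $m$ is large. Otherwise $y+X_mk_m\ge0$ with $k_m\in\zed^n$ for infinitely many $m$. These points are bounded, since their inner products with $\baa_m$ are. So $k_m$ equals a fixed $k$ along a subsequence, and $y+Xk\ge0$, a contradiction. Thus $\mu_{\baa}(L)/R(L)$ is a lower semicontinuous function of $X$, and it is invariant under scaling.

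By a diagonal argument, it now suffices to attain this ratio in the limit when $X$ is an integer matrix whose normal $\baa$ has strictly increasing positive coordinates. Choose $U\in GL_N(\zed)$ such that $UX$ vanishes below the diagonal. Let $J$ be the $N\times n$ matrix with ones in the positions $(i+1,i)$ and zeros elsewhere, and put $X_m=mX+U^{-1}J$. The last $n$ rows of $UX_m$ form a triangular matrix with unit diagonal. Hence the columns of $X_m$ extend to a basis of $\zed^N$, and so they generate $\Lambda_{\ba}$ for a primitive vector $\ba$.

Since $X_m/m\to X$, we have $\ba/\|\ba\|\to\baa$ for a suitable choice of signs, and $\|\ba\|$ and $R_{\ba}$ tend to infinity. In particular $2\le a_1<\dots<a_N$ for large $m$, and $\sum a_i=o(\|\ba\|R_{\ba})$. Semicontinuity and (\ref{kannan}) finish the proof.
\end{proof}

To complete the proof of Theorem \ref{direction}, it remains to show that $\rho(\baa)\ge\Phi(\baa)$. For $N=2$ the lattice $\zed(\beta_2,-\beta_1)$ has $\mu_{\bb}=\beta_1\beta_2$ and covering radius $\|\bb\|/2$. Hence
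\begin{equation}
\label{two}
\rho(\bb)^2=\frac{4\beta_1^2\beta_2^2}{\beta_1^2+\beta_2^2}\ge2\min(\beta_1^2,\beta_2^2).
\end{equation}
For general $N$ put $p_k=\alpha_{N-k}^2$ for $0\le k<N$, and $p_k=0$ for $k\ge N$. This sequence is non-increasing. For $j=0,1,\dots$ in turn, split each residue class of indices $k$ modulo $2^j$ into two classes modulo $2^{j+1}$. The class in which the binary digit of $2^j$ is $1$ has the smaller total weight. Let $O_j$ be the set of all $k$ with this digit equal to $1$. Repeated use of Lemma \ref{compose} and (\ref{two}) gives
$$\rho(\baa)^2\ge\sum_{j\ge0}2\sum_{k\in O_j}p_k\ge\sum_{j\ge0}\sum_{k\ge2^j}p_k\ge\sum_{k\ge0}p_k\log_2(k+1)=\Phi(\baa)^2.$$
The middle inequality holds because, if $k\ge2^j$ is not in $O_j$, then $k-2^j\in O_j$ and $p_{k-2^j}\ge p_k$. By Lemma \ref{approx}, Theorem \ref{direction} is proved.

\smallskip
Lemma \ref{approx} and (\ref{kannan}) also show that $\kappa=\kappa^*$ and $C_N=C_N^*$. In view of Lemma \ref{amplify} and (\ref{real}), only the lower bound for $\kappa$ in Theorem \ref{constant} remains to be proved. For $N=2^h$ and equal coordinates, the lattices just used correspond to the construction in \cite{lwx}, and they give $\kappa^2\ge1/\log2$. We gain a factor $\sqrt3$ by a shear which lowers the Euclidean covering radius but keeps the lower bound for the simplex.

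Let $N=2^h$ and $\baa=\one$. Consider the dyadic blocks $I\subset\{1,\dots,N\}$ with $|I|\ge2$. Let $\chi_I$ be the vector equal to $1$ on the left half of $I$, to $-1$ on the right half, and to $0$ elsewhere. These vectors form an orthogonal basis of $V_{\one}$, and $\|\chi_I\|^2=|I|$. Write $I^*$ for the block of which $I$ is a half, with the convention $x_{I^*}=0$ for the top block. For real numbers $y=(y_I)$ put
$$L_h(y)=\Big\{\sum_Ix_I\chi_I:\ x_I-\tfrac12x_{I^*}\in y_I+\zed\ \text{ for all }I\Big\}.$$
Then $L_h=L_h(0)$ is a lattice, and the sets $L_h(y)$ are its cosets in $V_{\one}$.

\begin{thm}\label{shear}
We have $\mu_{\one}(L_h)\ge Nh/2$ and $R(L_h)^2\le N\big(\frac{\sqrt3}{12}h+3\big)$.
\end{thm}

\begin{proof}
Take $y_I=1/2$ for the top block, $y_I=1/4$ for right halves, and $y_I=-1/4$ for left halves. Given a point of $L_h(y)$, descend from the top block $I_1$, passing from $I_j$ to its right half if $x_{I_j}\ge0$ and to its left half otherwise. We end at a coordinate whose value is $-\sum_{j=1}^h|x_{I_j}|$.

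Put $\delta_j=|x_{I_j}|-1/2$. Then $\delta_1\ge0$, and $x_{I_{j+1}}\in\frac12\pm\frac12\delta_j+\zed$, so $\delta_{j+1}\ge-|\delta_j|/2$. The negative $\delta_j$ thus account for at most half of $\sum|\delta_j|$, which means that $\sum\delta_j\ge0$. So every point of $L_h(y)$ has a coordinate at most $-h/2$. Adding $t\one$ with $t<h/2$ gives an infeasible point, and the first inequality follows.

For the second, put $\gamma=\sqrt3/16$ and $E(U)=\int_0^1(U+\gamma U'^2)$. We prove by induction on $h$ that for every $y$ there is a Lipschitz function $U$ of period $1$ with two properties:
\begin{itemize}
\item[(i)] if $u\in\real$ is added to the top entry of $y$, then the resulting coset contains a point of squared norm at most $2^hU(u)$;
\item[(ii)] $E(U)\le\sqrt3\,h/12$.
\end{itemize}
For $h=0$ take $U=0$. For $h\ge1$, let $\bar U$ be the average of the functions attached to the two halves of the top block. By convexity, $E(\bar U)\le\sqrt3(h-1)/12$. Put $W(x)=\bar U(x/2)$, a function of period $2$. If the top coefficient is $x$, the others can be chosen so that the squared norm is at most $2^hf(x)$, where $f(x)=x^2+W(x)$.

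By the intermediate value theorem there is $\eps$ with $f(\eps-\frac12)=f(\eps+\frac12)$. Define $U(u)=f(x)$, where $x\in[\eps-\frac12,\eps+\frac12]$ is congruent modulo $1$ to $u$ plus the top entry of $y$. Then $U$ is Lipschitz and periodic, and (i) holds.

Below, integrals involving $\xi$, $g_0$ or $g_1$ are over $-\frac12\le\xi\le\frac12$. By the choice of $\eps$ and the periodicity of $W$, the functions
$$g_0(\xi)=W'(\eps+\xi)+2\eps,\qquad g_1(\xi)=W'(\eps+1+\xi)-2\eps$$
have mean zero. The integral $\int_0^1\bar U$ is the average of $\int W(\eps+\xi)$ and $\int W(\eps+1+\xi)$. Integrating these two by parts produces equal boundary terms, and we find
$$\int_0^1U=\int_0^1\bar U+\eps^2+\frac1{12}+\frac12\int\xi(g_1-g_0).$$
Also
$$\int_0^1U'^2=\int(2\xi+g_0)^2,\qquad\int_0^1\bar U'^2=2\int_0^2W'^2=16\eps^2+2\int(g_0^2+g_1^2).$$
Using $16\gamma>1$ and maximizing pointwise over $g_0$ and $g_1$, we obtain
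\begin{align*}
E(U)-E(\bar U)&=(1-16\gamma)\eps^2+\frac1{12}+\frac\gamma3\\
&\qquad+\int\Big((4\gamma-\tfrac12)\xi g_0-\gamma g_0^2\Big)+\int\Big(\tfrac12\xi g_1-2\gamma g_1^2\Big)\\
&\le\frac1{12}+\frac\gamma3+\frac{(4\gamma-\frac12)^2}{48\gamma}+\frac1{384\gamma}=\frac{2\gamma}3+\frac1{128\gamma}=\frac{\sqrt3}{12}.
\end{align*}
This proves (ii). Finally,
$$U(0)\le\int_0^1(U+|U'|)\le E(U)+\frac1{4\gamma}\le\frac{\sqrt3}{12}h+3,$$
and by (i) every coset of $L_h$ contains a point of the required norm.
\end{proof}

Since $\|\one\|^2=N$, Theorem \ref{shear} gives $C_N^2\ge h^2/(h/\sqrt3+12)$ for $N=2^h$. Dividing by $\log N=h\log2$ and letting $h\to\infty$, we obtain $\kappa^2\ge\sqrt3/\log2$. This completes the proof of Theorem \ref{constant}.

\end{document}
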